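\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Kir}{\mathrm{Kir}}
\newcommand{\Pl}{\mu^{\mathrm{Pl}}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
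\newcommand{\tT}{\widetilde{T}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bes}{Bes}
\DeclareMathOperator{\Wh}{Wh}
\renewcommand{\Re}{\operatorname{Re}}

\title{\large Local $L$-factors and exceptional poles for $\GSpin(2n+1)$\\ with Bessel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the analogue of Piatetski-Shapiro's spinor $L$-factor for all irreducible representations of odd general spin groups with a split or anisotropic Bessel model over a non-archimedean local field. Its exceptional poles are characterized by equivariant functionals, and for anisotropic models they are given by a closed formula.
\end{abstract}

\section{Introduction}
Let $k$ be a non-archimedean local field of characteristic different from two. To an irreducible representation $\Pi$ of $\GSp(4,k)$, a Bessel model $(\Lambda,\psi)$ and a character $\mu$ of $k^\times$, Piatetski-Shapiro \cite{PS} attached a factor $L^\PS(s,\Pi,\Lambda,\mu)$. It is the product of a regular part $L^\PS_\reg$ and an exceptional part $L^\PS_\ex$. A pole of the latter produces a functional that is equivariant under a subgroup $H$ of type $\GSpin(4)$.

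R\"osner and Weissauer \cite{RW} proved the converse for non-cuspidal $\Pi$ with an anisotropic Bessel model, and computed $L^\PS_\ex$ in this case. Combining this with \cite{Da,RW2,RW3,We}, they found that $L^\PS$ is the spinor factor of the Langlands parameter. These computations go through the classification of the representations of $\GSp(4,k)$, and for non-generic cuspidal $\Pi$ the result stated in \cite{RW} requires odd residue characteristic.

We replace $\GSp(4)=\GSpin(5)$ by $G=\GSpin(V)$, where $V$ is any quadratic space of dimension $2n+1\geq5$, split or not. Our Bessel models are attached to a quadratic \'etale algebra $K/k$ and a character $\Lambda$ of $K^\times$. For every irreducible $\Pi$ with such a model, cuspidal or not, and in every residue characteristic, we prove the following.
\begin{enumerate}
\item $L^\PS(s,\Pi,\Lambda,\mu)$ does not depend on the Bessel model. It is determined by the Langlands data and the Plancherel measure. It equals the standard factor $L(s,\phi_\Pi\otimes\mu)$ of degree $2n$ whenever a Langlands parameter compatible with these two invariants is available. This includes $\GSp(4)$ and split $\SO(2n+1)$ in characteristic zero. See theorem~\ref{thm:main} and section~\ref{s:conclusion}.
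\item The exceptional poles correspond exactly to the $H$-functionals whose character matches $\Lambda$, both for split and for anisotropic models. See theorem~\ref{thm:exceptional}.
\item For anisotropic models, theorem~\ref{thm:gcd} gives
\[
L^\PS_\ex(s,\Pi,\Lambda,\mu)=\gcd\Bigl(L^\PS(s,\Pi,\Lambda,\mu)\,,\ L_K\bigl(s+\tfrac12,\Lambda\cdot(\mu\circ N_{K/k})\bigr)\Bigr)\ .
\]
\end{enumerate}
Table~\ref{tab} spells out the last formula. There we say that a character $\rho$ of $k^\times$ \emph{occurs} if $L^\PS(s,\Pi,\Lambda,\rho^{-1})$ has a pole at $s=-1/2$, and $\chi_{K/k}$ is the quadratic character of $K/k$.

\begin{table}[ht]
\centering\small
\caption{Exceptional factors for anisotropic Bessel models in arbitrary rank.\label{tab}}
\begin{tabular}{lll}
\toprule
$\Lambda$ & Condition & $L^\PS_\ex(s,\Pi,\Lambda,\mu)$\\
\midrule
not of the form $\rho\circ N_{K/k}$ & & $1$\\
$\rho\circ N_{K/k}$ & neither $\rho$ nor $\chi_{K/k}\rho$ occurs & $1$\\
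$\rho\circ N_{K/k}$ & $\rho$ occurs, $\chi_{K/k}\rho$ does not & $L(s+\frac12,\mu\rho)$\\
$\rho\circ N_{K/k}$ & both occur & $L(s+\frac12,\mu\rho)L(s+\frac12,\mu\chi_{K/k}\rho)$\\
\bottomrule
\end{tabular}
\end{table}

We use the uniqueness of Bessel models. In characteristic zero this is a theorem of Yan \cite{Yan}; in positive characteristic it is a hypothesis. We do not compute $\varepsilon$-factors, and for split models we describe $L^\PS_\ex$ only through $H$-functionals.

For $n>2$ our zeta integrals are of the type constructed in \cite{GPSR,Yan2}; for unramified Bessel functions see \cite{BFF,Xin}. Related local factors of generic representations are studied in \cite{Ka,Ch,Lo}. We know of no earlier computation of the factor for ramified representations with Bessel models when $n>2$.

The proof finds the poles in $\Re(s)>0$ from the Langlands data, and all others from the Plancherel measure. Several ideas are borrowed. Bessel modules are used as in \cite{RW,RW2}, and section~\ref{s:right} adapts a method of \cite{JPSS}. Section~\ref{s:plancherel} uses local coefficients for Bessel models, due to Friedberg and Goldberg \cite{FG}, and treats them as Mellin transforms, following Shahidi \cite{Sh2}. For non-unitary $\Lambda$ we sort exponents as in \cite{MW} and extend the relation with Novodvorsky's integral that is used in \cite{Lo} for $n=2$. Obtaining an exceptional pole from the functional equation goes back to Matringe's work on Asai factors \cite{Ma}.

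\section{Preliminaries}
Let $\OO$, $\varpi$, $q$ and $\nu=|\cdot|$ be the integers, a uniformizer, the residue cardinality and the absolute value of $k$. Fix a non-trivial additive character $\psi$ and its self-dual measure. For a character $\chi$ of $k^\times$ define $\Re\chi$ by $|\chi|=\nu^{\Re\chi}$. An \emph{Euler factor} is the inverse of a polynomial in $q^{-s}$ with constant term one; divisibility refers to these polynomials. We write $\doteq$ for equality up to a unit of $\C[q^{\pm s}]$.

Let $(V,Q)$ be a non-degenerate quadratic space of dimension $2n+1$, with $(x,y)=Q(x+y)-Q(x)-Q(y)$. We realize $G=\GSpin(V)$ in the Clifford algebra, where $x^2=Q(x)$. Its center is $k^\times$, and its similitude character is $\lambda(v_1\cdots v_{2j})=\prod Q(v_i)$. The product $\zeta$ of an orthogonal basis of $V$ is central in the Clifford algebra. For anisotropic $y$, the element $y\zeta\in G$ acts on $V$ as minus the reflection in $y$. For isotropic $e$ and $y\perp e$, the element $1+ey\in G$ acts by
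\[
x\longmapsto x+(y,x)e-(e,x)y-Q(y)(e,x)e\ .
\]
For a hyperbolic pair $e,e^*$ put $t_e(a)=aee^*+e^*e$. It multiplies $e$ by $a$ and has similitude $a$.

Fix an orthogonal decomposition
\[
V=\bigoplus_{i=1}^r(ke_i\oplus ke_i^*)\ \oplus\ ke_{r+1}\ \oplus\ W
\]
with hyperbolic pairs $e_i,e_i^*$ and anisotropic $e_{r+1}$. Define $e^*_{r+1}\in ke_{r+1}$ by $(e_{r+1},e_{r+1}^*)=1$. In the \emph{Bessel case} $\dim W=2$ and $r=n-1$. Then $\tT=\GSpin(W)$ is $K^\times$, where $K$ is the even Clifford algebra of $W$. This case is \emph{anisotropic} if $K$ is a field and \emph{split} otherwise. As a tool we also allow the \emph{Whittaker case} $W=0$, $r=n$, $\tT=k^\times$.

Let $V_i$ be the orthogonal complement of the first $i$ hyperbolic planes. Put $N_i=\{1+e_iy\mid y\in V_i\}$ and $N=N_1\cdots N_r$, with the character $\psi_N(1+e_iy)=\psi((y,e_{i+1}))$. A character $\Lambda$ of $\tT$ gives a character $\vartheta=\Lambda\boxtimes\psi_N$ of $R=\tT N$. Set $\Bes(\pi)=\Bes_\Lambda(\pi)=\Hom_R(\pi,\vartheta)$. The uniqueness statement that we use, in all ranks, is
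\begin{equation}\label{U}
\dim\Bes(\Pi)\leq1\qquad\text{for irreducible }\Pi\ .
\end{equation}

\subsection{Smooth representations}
All representations $\pi$ of general spin groups have finite length and a central character $\omega$, and $\Lambda|_{k^\times}=\omega$. We write $\mu\otimes\pi$ for the twist by $\mu\circ\lambda$ and put $\pi'=\omega^{-1}\otimes\pi$.

The stabilizer $P_Y$ of an isotropic subspace $Y$ has Levi factor $\Gl(Y)\times\GSpin(Y^\perp/Y)$, where the diagonal torus of $\Gl(Y)$ is embedded by the cocharacters $t_e$. Normalized induction is written $\tau\rtimes\pi$. Put $P=P_{ke_1}$, $x_a=t_{e_1}(a)$ and $T=\{x_a\}$. Then $\delta_P(x_a)=|a|^{2n-1}$. Let $J$ be the normalized Jacquet functor for $P$.

Let $\tau$ be an essentially square-integrable representation of $\Gl(m,k)$, and define $\Re\tau$ so that $\nu^{-\Re\tau}\tau$ is unitary. If $\tau$ is a twist of the Steinberg representation, including the case $m=1$, write it as a segment $[\chi^-,\chi^+]$ with $\chi^+=\nu^{m-1}\chi^-$. Its Jacquet modules of types $(1,m-1)$ and $(m-1,1)$ are $\chi^+\boxtimes[\chi^-,\nu^{-1}\chi^+]$ and $[\nu\chi^-,\chi^+]\boxtimes\chi^-$, and $L(s,\tau)=L(s,\chi^+)$. For all other $\tau$ these Jacquet modules vanish and $L(s,\tau)=1$.

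An irreducible $\Pi$ with unitary $\omega$ is the Langlands quotient of a \emph{standard module}
\[
\Sigma=\tau_1\times\dots\times\tau_l\rtimes\pi_0\ ,\qquad \Re\tau_1\geq\dots\geq\Re\tau_l>0\ ,
\]
with $\tau_i$ essentially square-integrable and $\pi_0$ irreducible and tempered. We put
\[
L_+(s,\Pi)=L_+(s,\Sigma)=\prod_iL(s,\tau_i^\vee\otimes\omega)=\prod_{\tau_i=[\chi_i^-,\chi_i^+]}L(s,\omega/\chi_i^-)\ .
\]

Add a hyperbolic pair $e_0,e_0^*$ to $V$. On the resulting group there is the standard intertwining operator $M(s,\pi):\nu^s\rtimes\pi\to\nu^{-s}\omega\rtimes\pi$. After a twist, the operator in the opposite direction is $M(-s,\pi')$. The \emph{Plancherel measure} is defined by $M(-s,\Pi')M(s,\Pi)=\Pl(s,\Pi)^{-1}$. By the product formula for intertwining operators \cite[IV.3]{Wa}, the composite is also a scalar for $\Sigma$. By functoriality it is the same scalar.

\subsection{Bessel models and zeta integrals}
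Assume $r\geq1$. Write $V_1=X\oplus W\oplus E$ with $X=\langle e_2,\dots,e_r\rangle$ and $E=\langle e_2^*,\dots,e_{r+1}^*\rangle$. Put
\[
\bn(y)=1+e_1y\quad(y\in V_1)\ ,\qquad \bu(x)=1+xe_1^*\quad(x\in X)\ .
\]
Then $N=N^\flat\rtimes S$, where $S=\bn(ke_2^*)$ and $N^\flat$ is generated by $N_2,\dots,N_r$ and the $\bn(y)$ with $y\perp e_2$. The group
\[
H=\GSpin(ke_1\oplus ke_1^*\oplus W)
\]
has the Borel subgroup $B_H=T\tT\tN$ with $\tN=\bn(W)$. Let $U$ be generated by $N_2,\dots,N_r$, $\bn(X)$ and $\bu(X)$. Let $\psi_U$ be the character of $\tN U$ that equals $\psi_N$ on $N_2\cdots N_r$ and is trivial on the other generators. Then $H$ normalizes $U$ and its character. For $\GSp(4)$ the groups $X$ and $U$ are trivial.

The next lemma is an instance of root exchange, compare \cite[2.6]{JPSS} and \cite[2.2]{GRS}.

\begin{lem}\label{lem:exchange}
(a) The formula $\beta^\natural(v)=\int_X\beta(\bu(x)v)\,dx$ defines a $\tT$-equivariant bijection
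\[
\Hom_{N^\flat}(\pi,\psi_N)\longrightarrow\Hom_{\tN U}(\pi,\psi_U)\ .
\]
The integrand is supported in a compact set that depends only on $v$. Conversely, $\beta(v)=\beta^\natural(v_1)$ for a vector $v_1$ that depends only on $v$. The functional $\beta$ transforms under $T$ by $\chi$ if and only if $\beta^\natural$ transforms by $\chi\nu^{1-r}$.

(b) Suppose that $\beta$ transforms by a character under $T$ and by $\Lambda$ under $\tT$. Then
\[
\FF(\beta^\natural)(v)=\int_{\LL_E}\beta^\natural(\bn(y)v)\,\psi(-(y,e_2))\,dy\ ,\qquad \LL_E=\bigoplus_{j=2}^{r+1}\varpi^{-m_j}\OO e_j^*\ ,
\]
is independent of $0\ll m_2\ll\dots\ll m_{r+1}$, and $\FF(\beta^\natural)\in\Bes(\pi)$.
\end{lem}
\begin{proof}
Let $2\leq j\leq r$ and $x=\sum_{i=2}^jc_ie_i$. The element
\[
\bu(x)\bn(ce_{j+1}^*)\bu(x)^{-1}=1+c(e_1+x)e_{j+1}^*
\]
lies in $N^\flat$, and $\psi_N$ takes the value $\psi(cc_j)$ on it. For $j=r$ this bounds $c_r$ on the support of $\beta(\bu(x)v)$. Only finitely many vectors $\bu(c_re_r)v$ then occur, and descending induction bounds the other coordinates.

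Let $N^{(j)}$ be generated by $N_2,\dots,N_r$, by $\bu(\langle e_2,\dots,e_j\rangle)$ and by the $\bn(y)$ with $y\perp e_2,\dots,e_{j+1}$. Give it the character defined like $\psi_U$. Then $N^{(1)}=N^\flat$ and $N^{(r)}=\tN U$. By the formula above, $\bu(ke_j)$ and $\bn(ke_{j+1}^*)$ act on the twisted coinvariants of $N^{(j-1)}\cap N^{(j)}$ as a Heisenberg group with central character $\psi$. By the Stone--von Neumann theorem, the formulas
\[
\beta_j(v)=\int_k\beta_{j-1}(\bu(ce_j)v)\,dc\ ,\qquad
\beta_{j-1}(v)=\int_{\varpi^{-m}\OO}\beta_j(\bn(ce^*_{j+1})v)\,dc\quad(m\geq m(v))
\]
are inverse bijections between the equivariant functionals for $N^{(j-1)}$ and for $N^{(j)}$. Together with $\bu(x)x_a=x_a\bu(ax)$ this proves (a).

These formulas reduce the integral in (b) to $\int_{\varpi^{-m_2}\OO}\beta(\bn(ce_2^*)v)\psi(-c)\,dc$. The function $c\mapsto\beta(\bn(ce_2^*)v)$ is invariant under an open subgroup of $\OO^\times$, so the integrals over large shells vanish. The stable value is equivariant under $S$ as well as under $\tT N^\flat$.
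\end{proof}

The \emph{Bessel module} $\widetilde\pi=\pi_{\tT N^\flat,\vartheta}$ is a representation of the affine group $TS$. Put $R_1=R\cap\GSpin(V_1)$. By \cite[5.12]{BZ76} there is an exact sequence
\begin{equation}\label{eq:BZ}
0\to C_c^\infty(k^\times)\otimes\pi_{R,\vartheta}\to\widetilde\pi\to\nu^{n-1/2}\otimes(J\pi)_{R_1,\vartheta}\to0\ .
\end{equation}
The last term is finite-dimensional by \eqref{U}. Fix $0\neq\ell\in\Bes(\pi)$. The function $\ell(x_av)$ vanishes for large $|a|$, and \eqref{eq:BZ} shows that
\[
z_s(v)=\int_{k^\times}\ell(x_av)|a|^{s-n+1/2}\,d^\times a
\]
converges for large $\Re(s)$ and is rational in $q^{-s}$. These functions form a fractional ideal containing $1$. Let $L_\Kir(s)$ be the Euler factor that generates it. By lemma~\ref{lem:exchange} the $z_s^\natural(v)$ form the same ideal. Fourier inversion in $a$ gives
\begin{equation}\label{eq:inversion}
\FF(z_s^\natural)=C\ell\qquad\text{with $C\neq0$ independent of $s$.}
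\end{equation}

Let $\HH(\pi,s)$ be the space of functionals in $\Hom_{\tN U}(\pi,\psi_U)$ that transform by $\nu^{n-r+1/2-s}$ under $T$ and by $\Lambda$ under $\tT$. It contains the non-zero functional $z_s^\natural/L_\Kir(s)$. Let $d(\pi,s)$ be the dimension of the generalized $\nu^{-s}$-eigenspace of $T$ in $(J\pi)_{R_1,\vartheta}$.

\begin{lem}\label{lem:perfect}
If $\dim\Bes(\pi)=1$, the order of the pole of $L_\Kir$ at $s_0$ is at most $d(\pi,s_0)$. If equality holds, then $\dim\HH(\pi,s_0)=1$. If $\Bes(\pi)=0$ and $d(\pi,s_0)=0$, then $\HH(\pi,s_0)=0$.
\end{lem}
\begin{proof}
Let $A=\C[q^{\pm s}]$ act on the $T(\OO)$-invariants $M$ of $\widetilde\pi$ by identifying $x_\varpi$ with $|\varpi|^{n-1/2-s}$. By lemma~\ref{lem:exchange}, $\HH(\pi,s_0)$ is dual to the fibre of $M$ at $s_0$. So the last assertion follows from \eqref{eq:BZ}.

If $\dim\Bes(\pi)=1$, the first term of \eqref{eq:BZ} gives a submodule $M_0$ that $z_s$ maps isomorphically onto $A$. We obtain a surjection $M/M_0\to L_\Kir A/A$. The lengths of these two modules at $s_0$ are $d(\pi,s_0)$ and the order of the pole. If they agree, $z_s:M\to L_\Kir A$ is an isomorphism locally at $s_0$.
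\end{proof}

Now consider the Bessel case. Identify $H$ with $\{h\in\Gl(2,K)\mid\det h\in k^\times\}$ so that $\lambda=\det$, $x_a=\diag(a,1)$, $t=\diag(t,\bar t)$ for $t\in\tT$, and $\tN$ is upper triangular. For $\Phi\in C_c^\infty(K^2)$ define
\begin{equation}\label{eq:zeta}
Z(s,v,\Phi)=\int_{\tN\backslash H}\ell^\natural(hv)\Phi((0,1)h)|\det h|^{s+1/2}\,dh=\int_{B_H\backslash H}z_s^\natural(hv)f_\Phi(s,h)\,dh\ ,
\end{equation}
where
\[
f_\Phi(s,h)=|\det h|^{s+1/2}\int_{K^\times}\Phi((0,\bar t)h)\Lambda(t)|t\bar t|^{s+1/2}\,d^\times t\ .
\]
The second expression in \eqref{eq:zeta} comes from the Iwasawa decomposition. It shows convergence for large $\Re(s)$ and rationality.

Let $L^\PS(s,\pi,\Lambda)$ be the Euler factor that generates the fractional ideal spanned by the $Z(s,v,\Phi)$. The functions $\Phi$ with $\Phi(0)=0$ define $L^\PS_\reg$ in the same way, and $L^\PS_\ex=L^\PS/L^\PS_\reg$. For $\GSp(4)$ these are the factors of \cite{PS,RW}. Taking $\Phi$ concentrated near $(0,1)$, and applying Tate's theory to $f_\Phi$, we get
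\begin{equation}\label{eq:divisibility}
L_\Kir\ \big|\ L^\PS_\reg\ \big|\ L^\PS\ \big|\ L_\Kir(s)L_K(s+\tfrac12,\Lambda)\ .
\end{equation}
If $K$ is a field and $\Phi(0)=0$, then $f_\Phi$ is entire. So $L^\PS_\reg=L_\Kir$ in the anisotropic case.

The factors with a twist $\mu$ are by definition those of $\mu\otimes\pi$ and $\Lambda\cdot(\mu\circ N_{K/k})$. Unramified twists shift $s$. We therefore omit $\mu$, and may assume that $\omega$ is unitary.

Fix an anisotropic $w_0\in W$ and put
\[
\sigma=w_0\zeta\ ,\qquad w_H=w_0^{-1}(e_1+e_1^*)\ .
\]
Then $w_H$ represents the longest Weyl element of $H$, and
\begin{equation}\label{eq:weyl}
\sigma w_H=(e_1+e_1^*)\zeta\ ,\qquad w_H\bn(x)w_H^{-1}=\bu(x)\quad(x\in X)\ .
\end{equation}
The element $\sigma$ centralizes $T$ and $\bu(X)$, normalizes $H$ and $(N,\psi_N)$, and induces $t\mapsto\bar t$ on $\tT$. The row $(0,1)h$ can be identified with $e_1h$ in the Clifford algebra, and conjugation by $\sigma$ acts linearly on these elements. Hence $\ell\circ\sigma$ is a Bessel functional for $\Lambda^\sigma(t)=\Lambda(\bar t)$ with the same $L$-factors as $\ell$.

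On $\pi'$, the functional $\ell'=\ell\circ\pi(\sigma)$ is a Bessel functional for $\Lambda^{-1}$. We mark the objects attached to $(\pi',\ell')$ by a prime, and abbreviate $L(s)=L^\PS(s,\pi,\Lambda)$ and $L'(s)=L^\PS(s,\pi',\Lambda^{-1})$. Let $\widehat\Phi$ be the Fourier transform for the standard symplectic form on $K^2$.

\begin{lem}[Functional equation]\label{lem:FE}
Suppose $\dim\Bes(\pi)=1$. There is a rational function $\Gamma$ such that, in the sense of continuation from large $\Re(s)$,
\begin{equation}\label{eq:Gamma}
\int_W z'^{\,\natural}_{1-s}\bigl(\pi(w_H\bn(y))v\bigr)\,dy=\Gamma(s)z_s^\natural(v)\ .
\end{equation}
It satisfies $\Gamma(s)\gamma_K(s-\frac12,\Lambda)\doteq L'(1-s)/L(s)$. For a unit $\varepsilon(s)$ we have
\begin{equation}\label{eq:FE}
Z'(1-s,v,\widehat\Phi)/L'(1-s)=\varepsilon(s)\,Z(s,v,\Phi)/L(s)\ .
\end{equation}
\end{lem}
\begin{proof}
The function $\varphi_v(h)=z'^{\,\natural}_{1-s}(\pi(h)v)$ transforms on the left under $T\tT$ by $\omega\nu^{s+1/2}\boxtimes\Lambda^\sigma$. The integral in \eqref{eq:Gamma} is $(M_H\varphi_v)(1)$ for the standard intertwining operator $M_H$ of $H$. As a functional in $v$ it therefore lies in $\HH(\pi,s)$. By lemma~\ref{lem:perfect}, $z_s^\natural$ spans this space for all but finitely many $q^{-s}$. This gives $\Gamma$.

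Tate's functional equation for the function $t\mapsto\int_K\Phi(t,y)\,dy$ gives
\[
f'_{\widehat\Phi}(1-s,\cdot)\doteq\gamma_K(s-\tfrac12,\Lambda)\,(\omega\circ\det)\,M_Hf_\Phi(s,\cdot)\ ,
\]
with a unit independent of $\Phi$. Insert this into \eqref{eq:zeta} and transpose $M_H$. We get
\[
Z'(1-s,v,\widehat\Phi)\doteq\gamma_K(s-\tfrac12,\Lambda)\Gamma(s)Z(s,v,\Phi)\ ,
\]
with a unit independent of $v$ and $\Phi$. Now compare the fractional ideals spanned by both sides.
\end{proof}

\subsection{Double coset decompositions}
Here $r=0$ is allowed. Let $\tau$ be a representation of $\Gl(m,k)$ of finite length, and let $\Wh(\tau)$ be its space of Whittaker functionals. We realize $I=\tau\rtimes\pi$ by induction from $P_Y$, where $Y=\langle e_1^*,\dots,e_m^*\rangle$ if $m\leq r$. If $m=r+1=n$, take $Y=\langle e_1^*,\dots,e_r^*\rangle\oplus D$ for an isotropic line $D\subset V_r$ not contained in $W$. Then $P_YR$ is open in $G$. Let $I^0\subseteq I$ consist of the sections supported in it. For $m=n$, we read $\Bes(\pi)$ as the full dual of $\pi$.

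In the split case we say that $\Lambda$ \emph{avoids} $\tau$ if $\Lambda\circ t_f\neq\chi\nu^{1/2}$ for both isotropic lines $kf\subset W$ and all characters $\chi$ of $\Gl(1)$ that occur in the Jacquet module of $\tau$ of type $(1,m-1)$. In the other cases the condition is empty. The following is a version of Rodier's heredity theorem, compare \cite{FG}.

\begin{lem}\label{lem:heredity}
Suppose that $\Lambda$ avoids $\tau$.

(a) For $F\in I$ there is a compactly supported complex measure $\theta$ on $R$ with $\int\vartheta\,d\theta=1$ and $\theta F\in I^0$.

(b) Restriction is an isomorphism $\Bes(I)\cong\Hom_R(I^0,\vartheta)\cong\Wh(\tau)\otimes\Bes(\pi)$. An element $\beta$ of the last space corresponds to
\[
F\longmapsto\int_{(R\cap P_Y)\backslash R}\beta(F(g))\vartheta(g)^{-1}\,dg\ ,\qquad F\in I^0\ .
\]
\end{lem}
\begin{proof}
By the Bruhat decomposition, each $R$-orbit of isotropic $m$-spaces contains a space
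\[
Y_1=\langle e_i\mid i\in A\rangle\oplus\langle e_j^*\mid j\in B\rangle\oplus D\ ,
\]
with disjoint $A,B\subseteq\{1,\dots,r\}$ and $D\subset V_r$ zero or an isotropic line. The torus $\tT$ is transitive on the isotropic lines outside $W$, with stabilizer $k^\times$. So there are finitely many orbits, and they filter $I$.

An orbit contributes to $I_{N,\psi_N}$ only if $\psi_N$ is trivial on the intersection of $N$ with the unipotent radical of $P_{Y_1}$. This radical contains $1+ey$ for all $e\in Y_1$ and $y\in Y_1^\perp$. We obtain three conditions.
\begin{itemize}
\item $A$ is empty. Otherwise let $i=\max A$. If $i<r$, use $1+ce_ie_{i+1}^*$. If $i=r$, use $1+e_ry$ with $y\in V_r\cap D^\perp$; this space is not orthogonal to $e_{r+1}$, since $e_{r+1}\notin D$.
\item $B$ is an initial segment. If $2\leq j\in B$ and $j-1\notin B$, use $1+ce_{j-1}e_j^*$.
\item If $r\geq1$ and $r\notin B$, then $D\subset W$. Use $1+e_ry$ with $y\in D$.
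\end{itemize}
Apart from the open orbit, only $Y_1=\langle e_1^*,\dots,e_{m-1}^*,f\rangle$ with isotropic $f\in W$ remains. So $(I/I^0)_{N,\psi_N}=0$ except in the split case.

For such a $Y_1$, the group $N\cap P_{Y_1}$ contains the unipotent radical of the stabilizer of $kf$ in $\Gl(Y_1)$, and $\psi_N$ is trivial on this radical. Thus the contribution of the orbit factors through the Jacquet module of $\tau$ of type $(1,m-1)$. The element $t_f(a)$ acts on it with the generalized eigenvalues
\[
\chi(a)\,|a|^{(m-1)/2}\,|a|^{(2n-m)/2}\,|a|^{-(n-1)}=\chi(a)|a|^{1/2}\ .
\]
The three powers come from the normalization of the Jacquet module, from $\delta_{P_{Y_1}}^{1/2}$, and from integration over the $n-1$ root groups $1+ce_if^*$.

By hypothesis, some $\theta_0\in\C[\tT]$ with $\Lambda(\theta_0)=1$ therefore annihilates $(I/I^0)_{N,\psi_N}$. The $\psi_N$-average of $\theta_0F$ over a large compact subgroup of $N$ then lies in $I^0$. This proves (a). Twisted $N$-coinvariants are exact, so composition with $\theta_0$ is inverse to restriction. Finally, $R\cap P_Y$ is the product of a maximal unipotent subgroup of $\Gl(Y)$, on which $\psi_N$ is generic, and the Bessel subgroup of $\GSpin(Y^\perp/Y)$. Frobenius reciprocity gives (b).
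\end{proof}

\section{Poles in the right half-plane}\label{s:right}
This section covers both the Bessel case and the Whittaker case, with $r\geq1$.

\begin{lem}\label{lem:lower}
Let $\tau=\tau_1\times\dots\times\tau_l$ with essentially square-integrable $\tau_i$ and $\Re\tau_1\geq\dots\geq\Re\tau_l$. Suppose that $\Lambda$ avoids $\tau$. For every non-zero $\ell\in\Bes(\tau\rtimes\pi)$, the product $\prod_iL(s,\tau_i^\vee\otimes\omega)$ divides $L_\Kir(s)$.
\end{lem}
\begin{proof}
The space $\Wh(\tau)$ is one-dimensional. So $\ell$ corresponds by lemma~\ref{lem:heredity} to a non-zero tensor $\ell_\tau\otimes\ell_\pi$. We evaluate $\ell(x_aF)$ for $F\in I^0$.

The element $x_a=a\,t_{e_1^*}(a^{-1})$ lies in the Levi factor of $P_Y$, and $e_1^*$ is the last vector of the flag in $Y$ fixed by $N\cap P_Y$. Thus $x_a$ acts on $\tau\boxtimes\pi$ by $\omega(a)\tau(\diag(1,\dots,1,a^{-1}))$. We have $\delta_{P_Y}^{1/2}(x_a)=|a|^{-(2n-m)/2}$. Conjugating the variable of integration by $x_a$ gives the Jacobian $|a|^{2n-m}$.

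Let $m\geq2$. Then $R=(R\cap P_Y)\tT N^\flat$, and $x_a$ preserves the restriction of $\vartheta$ to $\tT N^\flat$. So for every $\xi\in\tau$ there is $F\in I^0$ with
\[
\ell(x_aF)=|a|^{n-m/2}\omega(a)\,\ell_\tau\bigl(\tau(\diag(1,\dots,1,a^{-1}))\xi\bigr)\ .
\]
The resulting $z_s(F)$ are the integrals $\int W(\diag(a,1,\dots,1))\omega(a)|a|^{s-(m-1)/2}d^\times a$ for the Whittaker functions $W$ of $\tau_l^\vee\times\dots\times\tau_1^\vee$. By \cite[2.7, 9.4]{JPSS} they span the ideal generated by $\prod_iL(s,\tau_i^\vee\otimes\omega)$.

For $m=1$ we get
\[
\ell(x_aF)=|a|^{n-1/2}(\omega/\tau)(a)\int_{V_1}\ell_\pi(F(\bn(y)))\psi(-a(y,e_2))\,dy\ .
\]
The integral is an arbitrary Schwartz function of $a\in k$, so all Tate integrals for $\omega/\tau$ occur.
\end{proof}

\begin{prop}\label{prop:right}
Let $\Sigma$ be a standard module, $\Lambda$ unitary and $\Re(s_0)>0$. Let $o(s_0)$ be the order of the pole of $L_+(s,\Sigma)$ at $s_0$. Then
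\[
\dim\HH(\Sigma,s_0)=\dim\Bes(\Sigma)=\dim\Bes(\pi_0)\leq1\qquad\text{and}\qquad d(\Sigma,s_0)\leq o(s_0)\ .
\]
If $\Bes(\Sigma)\neq0$, then $L_\Kir$ has a pole of order exactly $o(s_0)$ at $s_0$. In the Bessel case the same holds for $L^\PS(s,\Sigma,\Lambda)$.
\end{prop}
\begin{proof}
Put $\tau=\tau_1\times\dots\times\tau_l$. Since all $\Re\chi_i^+$ are positive, $\Lambda$ avoids $\tau$. Hence $\Bes(\Sigma)\cong\Bes(\pi_0)$.

By the geometric lemma \cite{BZ77}, $J\Sigma$ has a filtration with quotients of three kinds. On the first, $T$ acts by some $\chi_i^+$. On the second, it acts by the exponents of $J\pi_0$, which have non-negative real part by Casselman's criterion. Neither kind contributes to $d(\Sigma,s_0)$. The third kind consists of one quotient
\[
(\omega/\chi_i^-)\boxtimes(\tau^{(i)}\rtimes\pi_0)
\]
for each $\tau_i=[\chi_i^-,\chi_i^+]$. Here $\tau^{(i)}$ arises from $\tau$ by replacing $\tau_i$ with $[\nu\chi_i^-,\chi_i^+]$, which may be empty.

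Again $\Lambda$ avoids $\tau^{(i)}$, and $\dim\Wh(\tau^{(i)})=1$. Lemma~\ref{lem:heredity} and the right exactness of coinvariants give
\[
d(\Sigma,s_0)\leq o(s_0)\dim\Bes(\pi_0)\ .
\]
If $\Bes(\pi_0)=0$, then $\HH(\Sigma,s_0)=0$ by lemma~\ref{lem:perfect}. Otherwise the order of the pole of $L_\Kir$ is at least $o(s_0)$ by lemma~\ref{lem:lower}. So equality holds in lemma~\ref{lem:perfect}. The last assertion follows from \eqref{eq:divisibility}, because $L_K(s+\frac12,\Lambda)$ has no pole in $\Re(s)>0$.
\end{proof}

Now let $K$ be split and write $W=kf\oplus kf^*$ with a hyperbolic pair $f,f^*$. For a character $\chi$ of $k^\times$ define $\Lambda_\chi$ by $\Lambda_\chi\circ t_f=\nu^{1/2}\chi^{-1}$ and $\Lambda_\chi|_{k^\times}=\omega$. After exchanging $f$ and $f^*$ if necessary, a given $\Lambda$ equals $\Lambda_\chi$ with $\Re\chi\geq1/2$.

\begin{cor}\label{cor:split}
Let $K$ be split and $\Lambda$ arbitrary. Then $\dim\Bes_\Lambda(\Sigma)$ is one if $\pi_0$ is generic, and zero otherwise.
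\end{cor}
\begin{proof}
Write $\Lambda=\Lambda_\chi$ with $\chi=\mu\nu^s$, $\mu$ unitary and $\Re(s)>0$. Consider the Whittaker case for the ordered isotropic vectors $f,e_1,\dots,e_{n-1}$. Its group $B_HU$ is our $R$, and its space $\HH(\mu\otimes\Sigma,s)$ is $\Bes_{\Lambda_\chi}(\Sigma)$. Apply proposition~\ref{prop:right}.
\end{proof}

\section{Zeta integrals and the Plancherel measure}\label{s:plancherel}
From now on we are in the Bessel case with $n\geq2$. Let $\dim\Bes(\pi)=1$. Prepending $e_0$ to $e_1,\dots,e_r$ defines a Bessel datum for $V\oplus ke_0\oplus ke_0^*$. Put $\bn_0(y)=1+e_0y$ and $w=(e_0+e_0^*)\zeta$. The element $w$ centralizes $G$.

Realize $\nu^s\rtimes\pi$ and $\nu^{-s}\omega\rtimes\pi$ by induction from the stabilizer of $ke_0$, and write $F[x]=F(w\bn_0(x))$. For all but finitely many $q^{-s}$, lemma~\ref{lem:heredity} applies to both representations. Their Bessel functionals are then the multiples of a functional $\ell^+$ given on $I^0$ by
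\[
\ell^+(F)=\int_V\ell(F[x])\psi(-(x,e_1))\,dx\ .
\]
By Bernstein's continuation principle \cite{Ba}, $\ell^+$ is rational in $q^{-s}$. So $\ell^+\circ M(s,\pi)=c(s)\ell^+$ defines a rational function $c(s)$.

\begin{prop}\label{prop:coefficient}
$c(s)\,\gamma(2s,\omega^{-1})\doteq\Gamma(1-s)$.
\end{prop}
\begin{proof}
It suffices to treat each $s$ with large real part. The letter $C$ denotes non-zero constants independent of $s$.

\emph{Step 1: the kernel of $M(s,\pi)$.} For anisotropic $y\in V$ and $y^{-1}=y/Q(y)$, multiplication in the Clifford algebra gives
\[
w^{-1}\bn_0(y)w=1+e_0^*y=\bn_0(-y^{-1})\ t_{e_0}(Q(y)^{-1})\ y\zeta^{-1}\ w\,\bn_0(-y^{-1})\ .
\]
Insert this into $MF(g)=\int_VF(w^{-1}\bn_0(y)g)\,dy$ and substitute $y\mapsto-y^{-1}$. We find
\[
MF[x]=C\int_V\KK(y)F[x+y]\,dy\ ,\qquad\KK(y)=|Q(y)|^{s-n-1/2}\pi'(y\zeta)\ .
\]
Integrals involving $\KK$ are understood as limits for $\epsilon\to0$ of integrals over $|Q(y)|\geq\epsilon$. For $F\in I^0$ and $x$ in a compact set, the truncated integrals are all fixed by one compact open subgroup of $G$. They converge in a finite-dimensional space, so $\ell$ commutes with the limit.

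Choose $F_1\in I^0$ with $\ell^+(F_1)\neq0$. Apply lemma~\ref{lem:heredity}(a) to $MF_1$ and put $F=\theta F_1$. Then both $F$ and $MF$ are supported in the open cell. The vector $v=\int F[x]\psi(-(x,e_1))\,dx$ satisfies $\ell(v)=\ell^+(F)\neq0$. Let $\LL\subset V$ be any lattice containing the supports of $F[\cdot]$ and $MF[\cdot]$. Computing $\ell^+(MF)$ as an integral over $\LL$ gives
\begin{equation}\label{eq:step1}
c(s)\ell(v)=C\int_\LL\psi((y,e_1))\,\ell(\KK(y)v)\,dy\ .
\end{equation}

\emph{Step 2: removing the hyperplane $(y,e_1)=0$.} Choose $\varphi\in C_c^\infty(k^\times)$ with
\[
\int\varphi(t)\,dt=0\qquad\text{and}\qquad \kappa=\int\varphi(t)|t|^{2s}\omega^{-1}(t)\,d^\times t\neq0\ .
\]
Then $\varphi(t)=\int\check\varphi(b)\psi(bt)\,db$ with $\check\varphi\in C_c^\infty(k^\times)$. We have $\KK(by)=|b|^{2s-2n-1}\omega^{-1}(b)\KK(y)$. So for large $\LL$, replacing $\psi(t)$ by $\psi(bt)$ multiplies the integral in \eqref{eq:step1} by $|b|^{-2s}\omega(b)$. Integrate against $\check\varphi(b)$ and use Tate's functional equation. For all sufficiently large $\LL$ we get
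\begin{equation}\label{eq:step2}
\kappa\,\gamma(2s,\omega^{-1})\,c(s)\ell(v)=C\int_\LL\varphi((y,e_1))\,\ell(\KK(y)v)\,dy\ .
\end{equation}

\emph{Step 3: change of variables.} Take $\LL=\mathfrak ae_1^*\oplus\LL_E\oplus\LL_W\oplus\LL_X\oplus\mathfrak be_1$, where $\LL_W=\varpi^{-m}\LL_W^0$ for a fixed $\OO_K$-lattice $\LL_W^0$. We choose the five summands sufficiently large, in this order. On the support of the integrand write
\[
y=t\bigl(e_1^*+y_1+(a-Q(y_1))e_1\bigr)\ ,\qquad t\in\operatorname{supp}\varphi,\quad y_1\in V_1,\quad a\in k^\times .
\]
Then $Q(y)=t^2a$ and $dy=C|t|^{2n}\,dt\,dy_1\,da$. By \eqref{eq:weyl},
\[
y\zeta=t\,\bn(-y_1)\,\sigma\,x_a\,w_H\,\bn(y_1)\ .
\]
The variables $t$ and $y_1$ range over compact sets, so the integrand vanishes for large $|a|$ uniformly. For large $\mathfrak b$ the lattice thus imposes no condition on $a$. The integral over $a$ converges and produces $z'_s$.

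Write $y_1=y_X+y_W+y_E$. By \eqref{eq:weyl} and lemma~\ref{lem:exchange}(a), the integral over $y_X$ turns $z'_s$ into $z'^{\,\natural}_s$ when $\LL_X$ is large. So the right hand side of \eqref{eq:step2} is
\[
C\int\varphi(t)|t|^{2s}\omega^{-1}(t)\int_{t^{-1}\LL_E}\psi(-(y_E,e_2))\int_{t^{-1}\LL_W}z'^{\,\natural}_s\bigl(\pi(w_H\bn(y_W)\bn(y_E))v\bigr)\,dy_W\,dy_E\,d^\times t\ .
\]

\emph{Step 4: the constant term.} The innermost integral is a truncated intertwining integral for a principal series of $H$. Apply the identity
\[
\begin{pmatrix}0&-1\\1&y\end{pmatrix}=\begin{pmatrix}y^{-1}&-1\\0&y\end{pmatrix}\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix}
\]
over each field factor of $K$. It shows that the integrals over large shells form geometric series. Hence for large $m$ the innermost integral has the form $c_0+\sum_ic_i\alpha_i^m$. The $\alpha_i$ are monomials in $q^s$ of positive degree, so $\alpha_i\neq1$ for our $s$. The term $c_0$ is the analytic continuation of the full integral. By \eqref{eq:Gamma},
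\[
c_0=\Gamma(1-s)\,z_{1-s}^\natural(\bn(y_E)v)\ .
\]
The outer integrals are finite sums, and the left hand side of \eqref{eq:step2} does not depend on $m$. By linear independence of exponentials, only the terms $c_0$ contribute. By \eqref{eq:inversion}, the integral over $y_E$ is then $C\,\Gamma(1-s)\ell(v)$ for each $t$. The integral over $t$ gives $\kappa$. Cancel $\kappa\,\ell(v)$.
\end{proof}

\begin{cor}\label{cor:plancherel}
Let $\Sigma$ be a standard module with Langlands quotient $\Pi$ and $\Bes_\Lambda(\Sigma)\neq0$. The factors $L(s)=L^\PS(s,\Sigma,\Lambda)$ and $L'(s)=L^\PS(s,\Sigma',\Lambda^{-1})$ satisfy
\begin{equation}\label{eq:plancherel}
\Pl(s,\Pi)\doteq\frac{L(1-s)}{L'(s)}\cdot\frac{L'(1+s)}{L(-s)}\cdot\gamma(2s,\omega^{-1})\gamma(-2s,\omega)\ .
\end{equation}
\end{cor}
\begin{proof}
We have $\dim\Bes(\Sigma)=1$ by corollary~\ref{cor:split} or proposition~\ref{prop:right}; note that $\Lambda$ is unitary if $K$ is a field. Proposition~\ref{prop:coefficient} and lemma~\ref{lem:FE} give
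\[
c(s)^{-1}\doteq\gamma(2s,\omega^{-1})\,\gamma_K(\tfrac12-s,\Lambda)\,L(1-s)/L'(s)\ .
\]
Apply the same formula at $-s$ to $\Sigma'$ and the functional $\ell$. Its character on $\Sigma'$ is $(\Lambda^\sigma)^{-1}$, and the roles of $L$ and $L'$ are exchanged. The product of the two expressions is $\Pl(s,\Pi)$ up to a unit. Finally, $\gamma_K(\frac12-s,\Lambda)\gamma_K(\frac12+s,(\Lambda^\sigma)^{-1})\doteq1$.
\end{proof}

\section{Independence of the Bessel model}
Write $f\sim g$ if $f/g$ has no zeros or poles in $\Re(s)>0$.

\begin{lem}\label{lem:unique}
Let $(L_1,L_1')$ and $(L_2,L_2')$ be pairs of Euler factors that satisfy \eqref{eq:plancherel} for the same $\Pi$. If $L_1\sim L_2$ and $L_1'\sim L_2'$, the pairs are equal.
\end{lem}
\begin{proof}
Put $D=L_1/L_2$, $D'=L_1'/L_2'$ and $\varrho(s)=D'(1-s)/D(s)$. Then \eqref{eq:plancherel} gives $\varrho(-s)\doteq\varrho(1-s)$. The zeros and poles of $\varrho$ lie on finitely many vertical lines, so there are none. Thus $D(s)\doteq D'(1-s)$. The divisor of the left side lies in $\Re(s)\leq0$ and that of the right side in $\Re(s)\geq1$. Hence both sides are units.
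\end{proof}

By proposition~\ref{prop:right} and corollary~\ref{cor:plancherel}, the factor $L^\PS(s,\Sigma,\Lambda)$ is therefore the same for all Bessel models with unitary $\Lambda$. Denote it by $L(s,\Sigma)$.

For non-unitary $\Lambda$ the Bessel functional may vanish on the open cell, and $f_\Phi$ may have poles in $\Re(s)>0$. We handle this case by a symmetry that exchanges $s$ and $\Lambda$.

\begin{prop}\label{prop:nonunitary}
Let $K$ be split and $\pi_0$ generic. Then $L^\PS(s,\Sigma,\Lambda)\sim L_+(s,\Sigma)$ for every $\Lambda$.
\end{prop}
\begin{proof}
Let $\WW_0$ be the Whittaker functional of $\Sigma$ for the ordered vectors $f,e_1,\dots,e_{n-1}$. For $\chi=\mu\nu^s$ with unitary $\mu$, the functional $z_s^\natural$ of this Whittaker case for $\mu\otimes\Sigma$ is
\[
\ell_\chi(v)=\int_{k^\times}\int_{ke_1\oplus X}\WW_0\bigl(t_f(b)(1+xf^*)v\bigr)\chi(b)|b|^{1/2-n}\,dx\,d^\times b\ .
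\]
Let $L^{\mathrm{Wh}}(\chi)$ be the corresponding factor $L_\Kir$, and put $L(\chi)=L(s,\mu\otimes\Sigma)$. Then $\ell_\chi/L^{\mathrm{Wh}}(\chi)$ is an entire, nowhere zero family of Bessel functionals for $\Lambda_\chi$. By proposition~\ref{prop:right},
\begin{equation}\label{eq:three}
L^{\mathrm{Wh}}(\chi)\sim L(\chi)\sim L_+(s,\mu\otimes\Sigma)\ .
\end{equation}
Let $\chi_1=\mu_1\nu^{s_1}$ be a second character. Let $Z(\chi,\chi_1;v,\Phi)$ be the integral \eqref{eq:zeta} for $\mu\otimes\Sigma$, formed with $\ell_{\chi_1}$. Consider the family of bilinear forms
\[
\PP(\chi,\chi_1)=\frac{Z(\chi,\chi_1;\cdot,\cdot)}{L(\chi)L^{\mathrm{Wh}}(\chi_1)}\ .
\]
By corollary~\ref{cor:split} it suffices to show that $\PP$ is holomorphic and nowhere zero for $\Re\chi,\Re\chi_1>0$.

\emph{Step 1: $\PP$ is entire.} Fix $v$ and $\Phi$. For fixed $|\det h|$, the integrand in \eqref{eq:zeta} is supported in a compact subset of $\tN\backslash H$ independent of $s_1$. So $\PP(\chi,\chi_1)(v,\Phi)$ is a series $\sum_{j\geq j_0}c_j(s_1)q^{-js}$ with $c_j\in\C[q^{\pm s_1}]$.

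If $\Re(s_1)=1/2$, then $\Lambda_{\chi_1}$ is unitary and the series terminates. There are uncountably many such values of $q^{s_1}$, so infinitely many of them share a bound on the degree. Beyond this bound the $c_j$ vanish identically.

\emph{Step 2: $\PP(\chi,\chi_1)\neq0$ if $\Re\chi\geq\Re\chi_1>0$.} Write $\Sigma=\tau\rtimes\pi$, where $\tau$ is the product of those $\tau_i$ with $\Re\tau_i\geq\Re\chi$. The characters $\Lambda_{\chi_1}\circ t_f$ and $\Lambda_{\chi_1}\circ t_{f^*}$ have real parts $\pm(\frac12-\Re\chi_1)$. Both are less than $\Re\chi+\frac12$, so $\Lambda_{\chi_1}$ avoids $\tau$.

The remaining $\tau_i$ contribute no pole to $L_+(s,\mu\otimes\Sigma)$ at the point $\chi$, since $\Re\chi_i^-\leq\Re\tau_i<\Re\chi$. By lemma~\ref{lem:lower}, \eqref{eq:divisibility} and \eqref{eq:three}, some zeta integral for the normalized functional at $\chi_1$ has the full order of $L(\chi)$ at this point. If $\tau$ is empty, the same follows because the ideal contains $1$.

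\emph{Step 3: symmetry.} Write $H=\{(h_1,h_2)\in\Gl(2,k)^2\mid\det h_1=\det h_2\}$. We can arrange that $g\in\Gl(ke_1\oplus kf)$, written in the basis $e_1,f$, corresponds to $(\diag(\det g,1),g)$. Put
\[
\WW(v)=\int_{X\times X}\WW_0\bigl((1+xf^*)\bu(x')v\bigr)\,dx\,dx'\ .
\]
The support argument of lemma~\ref{lem:exchange} applies to both variables. It shows that $g\mapsto\WW(gv)$ is $|\det g|^{2-n}$ times the restriction of a Whittaker function of $\Sigma$. This function transforms by $\psi(c)$ under $\overline N=\{\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)\}$. On $\diag(a,b)\Gl(2,\OO)$ it has polynomial growth and vanishes unless $|a|$ and $|b/a|$ are bounded. Moving $t_f(b)$ past $1+xf^*$ gives
\[
\ell_{\chi_1}^\natural(v)=\int_{k^\times}\int_k\WW\left(\left(\begin{smallmatrix}1&0\\0&b\end{smallmatrix}\right)\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)v\right)\chi_1(b)|b|^{-3/2}\,dc\,d^\times b\ .
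\]
Insert this into \eqref{eq:zeta} with $\Phi=\Phi_1\otimes\Phi_2$. Modulo the first factor of $\tN$, write $h=yg\kappa$ with central $y\in k^\times$, $g$ as above and $\kappa\in\mathrm{Sl}(2,\OO)\times1$. The measure is $|\det g|^{-1}d^\times y\,dg\,d\kappa$. The integral over $c$ unfolds the integral over $g$ to all of $\Gl(2,k)$. Now replace $g$ by $\diag(1,b^{-1})g$, then replace $b$ by $y/b$, and finally integrate over $\overline N$. The result is
\begin{multline}\label{eq:symmetric}
Z(\chi,\chi_1;v,\Phi_1\otimes\Phi_2)=\int_{\mathrm{Sl}(2,\OO)}\int_{k^\times}\Phi_1((0,y)\kappa)\,(\omega\chi\chi_1)(y)\,d^\times y\\
\times\int_{\overline N\backslash\Gl(2,k)}\WW(g\kappa v)\,W_{\Phi_2}(g;\chi,\chi_1)\,|\det g|^{-1}\,dg\,d\kappa\ ,
\end{multline}
where
\[
W_{\Phi_2}(g;\chi,\chi_1)=\chi(\det g)|\det g|^{1/2}\int_{k^\times}\int_k\Phi_2((x,b)g)\psi(x/b)\,dx\ (\chi/\chi_1)(b)\,d^\times b\ .
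\]
This is the usual Whittaker function of the principal series $\chi\times\chi_1$. By the estimate for $\WW$, all the manipulations are absolutely convergent for $\Re\chi\gg\Re\chi_1\gg0$. The right hand side of \eqref{eq:symmetric} converges as soon as both real parts are large, so the identity extends to that region.

Let $\widehat\Phi_2(x,b)=\iint\Phi_2(x',b')\psi(x'b-xb')\,dx'\,db'$. The substitution $b\mapsto b^{-1}$ gives $W_{\Phi_2}(g;\chi,\chi_1)=W_{\widehat\Phi_2}(g;\chi_1,\chi)$. Hence, as rational functions,
\[
Z(\chi,\chi_1;v,\Phi_1\otimes\Phi_2)=Z(\chi_1,\chi;v,\Phi_1\otimes\widehat\Phi_2)\ .
\]
By \eqref{eq:three}, in the region $\Re\chi,\Re\chi_1>0$ the form $\PP(\chi,\chi_1)$ vanishes if and only if $\PP(\chi_1,\chi)$ does. Step~2 applies to one of them.
\end{proof}

Let $\Pi$ be the Langlands quotient of $\Sigma$. We call a $2n$-dimensional Weil--Deligne representation $\phi$ \emph{compatible with $\Pi$} if
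\begin{itemize}
\item[(P1)] $\phi=\phi_0\oplus\bigoplus_i\bigl(\phi_{\tau_i}\oplus(\phi_{\tau_i}^\vee\otimes\omega)\bigr)$ with tempered $\phi_0$, and
\item[(P2)] $\Pl(s,\Pi)\doteq\gamma(s,\phi^\vee)\gamma(-s,\phi)\gamma(2s,\omega^{-1})\gamma(-2s,\omega)$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Pi$ be an irreducible representation of $G$ with unitary central character and a Bessel model $(\Lambda,\psi)$, split or anisotropic. Then $L(s)=L^\PS(s,\Pi,\Lambda)$ and $L'(s)=L^\PS(s,\Pi',\Lambda^{-1})$ form the unique pair of Euler factors that satisfies \eqref{eq:plancherel} and
\[
L(s)\sim L_+(s,\Pi)\ ,\qquad L'(s)\sim L_+(s,\Pi')\ .
\]
In particular, $L^\PS(s,\Pi,\Lambda)$ is independent of $K$, $\Lambda$ and $\psi$. If $\phi$ is compatible with $\Pi$, then
\[
L^\PS(s,\Pi,\Lambda)=L(s,\phi)\ .
\]
\end{thm}
\begin{proof}
Pulling back the Bessel functional to $\Sigma$ does not change the zeta integrals. The stated properties follow from corollary~\ref{cor:plancherel}, and from propositions~\ref{prop:right} and~\ref{prop:nonunitary} applied to $\Sigma$ and $\Sigma'$. In the split case $\pi_0$ is generic by corollary~\ref{cor:split}. Uniqueness is lemma~\ref{lem:unique}. By (P1) and (P2), the pair $L(s,\phi),L(s,\phi^\vee)$ has the same properties.
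\end{proof}

\section{$H$-functionals and exceptional poles}
For a character $\rho$ of $k^\times$, an \emph{$(H,\rho)$-functional} on $\Pi$ is an element of $\Hom_{HU}(\Pi,(\rho\circ\det)\boxtimes\psi_U)$. For $\GSp(4)$ this is the notion used in \cite{PS,RW}.

\begin{thm}\label{thm:exceptional}
Let $\Pi$ be irreducible with a Bessel model $(\Lambda,\psi)$, split or anisotropic. Let $s_0\in\C$ and $\rho=\nu^{-s_0-1/2}$. Then $L^\PS_\ex(s,\Pi,\Lambda)$ has a pole at $s_0$ if and only if $\Lambda=\rho\circ N_{K/k}$ and $\Pi$ has a non-zero $(H,\rho)$-functional. In this case the pole is simple and the functional is unique up to scalars.
\end{thm}
\begin{proof}
Necessity follows as in \cite{PS}. For $t\in K^\times$, the function $\Phi(\bar t^{-1}\,\cdot)-\Phi$ vanishes at zero. Its zeta integral is
\[
\bigl(\Lambda(t)|t\bar t|^{s+1/2}-1\bigr)Z(s,v,\Phi)\ .
\]
So a pole of $L^\PS_\ex$ at $s_0$ forces $\Lambda=\rho\circ N_{K/k}$, and it is simple. At such a pole the non-zero form $Z/L^\PS$ vanishes whenever $\Phi(0)=0$. It therefore equals $\Phi(0)\eta(v)$ for some $\eta\neq0$. By the equivariance of $Z$, this $\eta$ is an $(H,\rho)$-functional.

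Conversely, let $\Lambda=\rho\circ N_{K/k}$ and let $\eta\neq0$ be an $(H,\rho)$-functional. After a twist we have $\rho=1$, $\Lambda=1$, $\omega=1$ and $s_0=-1/2$. The pullback of $\eta$ to $\Sigma$ lies in $\HH(\Sigma,3/2)$, which is one-dimensional by proposition~\ref{prop:right}. So $\eta$ is unique up to scalars, and it is a multiple of the value of $z_s^\natural/L_\Kir(s)$ at $s=3/2$.

The quotient $L^\PS/L_\Kir$ is finite and non-zero at $3/2$. Polar coordinates on $K^2$ show that $\int_{B_H\backslash H}f_\Phi(\frac32,h)\,dh$ is a non-zero multiple of $\int_{K^2}\Phi=\widehat\Phi(0)$. Thus \eqref{eq:zeta} gives
\[
\frac{Z(s,v,\Phi)}{L(s)}\bigg|_{s=3/2}=C\,\eta(v)\widehat\Phi(0)\ .
\]
Now $\Pi'=\Pi$, and $\ell'$ is a multiple of $\ell$ by \eqref{U}. By \eqref{eq:FE}, the value of $Z(s,v,\Phi)/L(s)$ at $s=-1/2$ is a multiple of $\eta(v)\Phi(0)$. Hence $L^\PS_\reg/L^\PS$ vanishes at $-1/2$.
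\end{proof}

\begin{thm}\label{thm:gcd}
For every irreducible $\Pi$ with an anisotropic Bessel model $(\Lambda,\psi)$,
\[
L^\PS_\ex(s,\Pi,\Lambda)=\gcd\bigl(L^\PS(s,\Pi,\Lambda),\,L_K(s+\tfrac12,\Lambda)\bigr)\ .
\]
\end{thm}
\begin{proof}
The left side divides the right side by \eqref{eq:divisibility}, and the poles of $L_K$ are simple. So let $s_0$ be a common pole of the two factors. After a twist, $\Lambda=1$ and $s_0=-1/2$. If $L^\PS_\reg=L_\Kir$ is holomorphic at $s_0$, we are done. Otherwise we construct an $(H,1)$-functional, which suffices by theorem~\ref{thm:exceptional}.

By lemma~\ref{lem:perfect}, the character $\nu^{1/2}$ of $T$ occurs in $J\Pi$. So the coinvariant quotient $\pi_1=(J\Pi)_{T,\nu^{1/2}}$ is non-zero. By Frobenius reciprocity, $\Pi$ embeds into $I=\nu^{1/2}\rtimes\pi_1$, realized by induction from $P$.

For $\beta\in\Bes(\pi_1)$ put $\beta_0(F)=\beta(F(1))$. This functional on $I$ is equivariant under $\tT N^\flat$ and transforms by $\nu^n$ under $T$. By lemma~\ref{lem:exchange}, $\beta_0^\natural$ transforms by $\nu^2$, which is the modulus character of $B_H$. Therefore
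\[
\eta_\beta(F)=\int_{B_H\backslash H}\beta_0^\natural(hF)\,dh=\int_W\beta_0^\natural(w_H\bn(y)F)\,dy
\]
is an $(H,1)$-functional on $I$. We must choose $\beta$ so that it does not vanish on $\Pi$.

Lemma~\ref{lem:exchange}(b) gives a Bessel functional $\FF(\eta_\beta)\in\Bes(I)$. If $F$ is supported in the open cell $Pw_HN_1$, then \eqref{eq:weyl} shows
\[
\FF(\eta_\beta)(F)=\int_{V_1}\beta\bigl(F(w_H\bn(y))\bigr)\psi(-(y,e_2))\,dy\ .
\]
So $\beta\mapsto\FF(\eta_\beta)$ is injective. It is bijective, because $\Bes(\pi_1)$ and $\Bes(I)$ have the same finite dimension by lemma~\ref{lem:heredity}.

Since $K$ is a field, $R/k^\times$ is an increasing union of compact open subgroups. The functor $\Bes$ is therefore exact on representations with trivial central character, and $\ell$ extends from $\Pi$ to $I$. Write the extension as $\FF(\eta_\beta)$. The restriction of $\FF(\eta_\beta)$ to $\Pi$ depends only on the restriction of $\eta_\beta$. Hence $\eta_\beta|_\Pi\neq0$.
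\end{proof}

For most representations, the existence of the Bessel model need not be assumed. By a twist it suffices to consider $\rho=1$.

\begin{cor}\label{cor:classification}
Let $K$ be a field and let $\Pi$ be irreducible with trivial central character. Suppose that $L_+(s,\Pi)$ is holomorphic at $s=3/2$, which holds for all tempered $\Pi$. Then $\Pi$ has a non-zero $(H,1)$-functional if and only if it has a Bessel model for $\Lambda=1$ and $L^\PS(s,\Pi,1)$ has a pole at $s=-1/2$.
\end{cor}
\begin{proof}
Take $\Lambda=1$. Proposition~\ref{prop:right} gives $d(\Pi,3/2)\leq d(\Sigma,3/2)=0$. An $(H,1)$-functional lies in $\HH(\Pi,3/2)$, so its existence implies $\Bes(\Pi)\neq0$ by lemma~\ref{lem:perfect}. Now apply theorems~\ref{thm:exceptional} and~\ref{thm:gcd}.
\end{proof}

\section{Conclusion}\label{s:conclusion}
We compare theorem~\ref{thm:main} with other constructions of $L$-factors. Let $k$ have characteristic zero.

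\textbf{The group $\GSp(4)$.} The parameters of Gan and Takeda \cite{GT} satisfy (P1). They satisfy (P2) by part (vi) of the main theorem of \cite{GT} for non-generic cuspidal $\Pi$, and by part (v), \cite{Sh} and multiplicativity otherwise. Hence
\[
L^\PS(s,\Pi,\Lambda,\mu)=L(s,\phi_\Pi\otimes\mu)
\]
for every $\Pi$ and every Bessel model. Together with theorem~\ref{thm:gcd}, this recovers the $L$-factors in the tables of \cite{RW} and removes the restriction to odd residue characteristic stated there. For cuspidal $\Pi$ we have $L_\Kir=1$, so for an anisotropic model all of $L(s,\phi_\Pi\otimes\mu)$ is exceptional.

\textbf{Odd orthogonal groups.} For split $\SO(2n+1)=G/k^\times$, Arthur's parameters \cite{Ar} and their twists by characters satisfy (P1) and (P2); see \cite[appendix~B]{AG} for these properties. So the same identity holds in every rank. A tempered parameter $\phi$ gives a pole of $L(s,\phi)$ at $-1/2$ exactly when it contains the parameter of the Steinberg representation of $\Gl(2)$. Let $K$ be a field. By corollary~\ref{cor:classification}, a tempered $\Pi$ has a non-zero $(H,1)$-functional if and only if it has a Bessel model for $\Lambda=1$ and $\phi_\Pi$ contains this summand.

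\textbf{Generic Langlands data.} Let $G$ be split and $\pi_0$ generic, with arbitrary central character. By corollary~\ref{cor:split} this is automatic if $\Pi$ has a split Bessel model. Define the Langlands--Shahidi factors of $\Pi$ and $\Pi'$ through the Langlands classification. They satisfy \eqref{eq:plancherel} by \cite{Sh}, and their tempered parts are holomorphic for $\Re(s)>0$ by \cite{HO}. So theorem~\ref{thm:main} identifies $L^\PS$ with the Langlands--Shahidi factor.

\end{document}
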